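\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\lt}{\otimes^{\mathbf{L}}}
\newcommand{\rmk}{\noindent{\bf Remark: }}

\begin{document}

\title[Regularity and first syzygies]{On the Castelnuovo-Mumford regularity and the first syzygies of a projective variety}
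\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first $n-1$ steps of a free resolution determine the regularity of a complex projective variety of dimension $n\ge 2$ and degree $d$ up to an additive error of order $s(n+\log d/\log s)$, where $s$ is the degree of its equations. The singularities and the codimension are arbitrary. For a reducible variety the same is true of the first $n$ steps. In particular, every reduced curve and every integral surface cut out by quadrics has regularity $O(\log d)$. We also show that the number of steps, and the dependence of the error on $s$ and $d$, are optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Let $S=\CC[x_0,\ldots,x_r]$, and let $X\subsetneq\PP^r$ be a reduced subscheme of dimension $n\ge1$, with homogeneous ideal $I$ and ideal sheaf $\cI$. We write $c=r-n$ for its codimension and $d$ for the sum of the degrees of its components.

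The regularity of $X$ is read from a free resolution with at least $c$ steps, and one would like to estimate it from much less information. Two obstructions are well known. A complete intersection of $\ell$ forms of degree $s$ gains $s-1$ units of regularity at each step, for a total of about $s\log d/\log s$. A singular variety may have syzygies of enormous degree near the beginning of its resolution. We show that, up to a constant in the first obstruction, nothing else can happen. Say that $\cI$ is \emph{$m$-regular for $p$ steps} if the first $p$ terms of a resolution obey the degree bounds required by $m$-regularity (Definition \ref{def: steps}).

\begin{mainthm}[\ref{thm: main}]
Suppose that $X$ is cut out set-theoretically by forms of degree $s\ge2$, and let $j$ be an integer with $s^j\ge 6d$. Assume either that $\cI$ is $m$-regular for $n$ steps, or that $X$ is integral, $n\ge2$, and $\cI$ is $m$-regular for $n-1$ steps. Then
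\[ \reg(X)\le m+(4n+5j)s. \]
\end{mainthm}

\noindent For curves and integral surfaces only one step is required, so the degree of the defining equations determines the regularity up to a factor of order $1+\log d/\log s$. For example, if $X$ is a reduced curve or an integral surface cut out scheme-theoretically by quadrics, then
\[ \reg(X)\le 10\log_2 d+54 \]
(Corollary \ref{cor: surfaces}). In any dimension, if $S/I$ is Koszul then $\reg(X)\le 7n+8\log_2d+30$ (Corollary \ref{cor: koszul}). With one step fewer the theorem is false, for smooth varieties in the integral case and for subspace arrangements in the reducible case (Propositions \ref{prop: scroll} and \ref{prop: planes}).

The classical bounds for regularity are linear in the degree or in the codimension. Eisenbud and Goto \cite{eisenbud-goto} conjectured that $\reg(X)\le d-c+1$ when $X$ is integral and nondegenerate. This holds for curves \cite{glp} and smooth surfaces \cite{lazarsfeld}. It fails for singular surfaces \cite{han-kwak}, and no polynomial in $d$ bounds the regularity of all varieties \cite{mccullough-peeva}. An arrangement of $d$ linear spaces is $d$-regular, by Sidman \cite{sidman} for two-planes and by Derksen and Sidman \cite{derksen-sidman} in general. If $X$ is smooth and is cut out scheme-theoretically in degree $s$, then $\reg(X)\le c(s-1)+1$ by Bertram, Ein and Lazarsfeld \cite{bel}; mild singularities are allowed in \cite{chardin-ulrich} and \cite{defernex-ein}.

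The earlier result closest to ours is due to McCullough \cite{mccullough}. Extending a theorem of Eisenbud, Huneke and Ulrich \cite{ehu}, he bounds the regularity of any homogeneous ideal linearly in the first $\operatorname{pd}(S/I)-c$ steps of its resolution. For a saturated ideal this is at most $n$ steps. His bound, like that of \cite{bel}, contains a term of order $cs$, and the codimension of a nondegenerate variety can be as large as $d-1$. For reduced schemes we replace $c$ by $n+\log d/\log s$, and for integral ones we need only $n-1$ steps. When $S/I$ is Cohen-Macaulay, a sharp logarithmic bound follows from the Eisenbud-Green-Harris conjecture \cite{egh}, applied to an Artinian reduction; a proof of that conjecture in characteristic zero is given in \cite{openai}. We do not use it. Our results do not settle the Eisenbud-Goto conjecture for smooth varieties.

In \S 1 we prove that for every $j$ the scheme $X$ lies in a scheme of dimension less than $n+j$ whose regularity is $O((n+j)d^{1/j})$. This uses nothing about $X$ except its dimension and degree. In \S 2 we use a product of ideal sheaves to transfer vanishing from this scheme to $X$, and we deduce the main theorem and its corollaries. The underlying principle, that homology with small support does not affect higher cohomology, is that of Lemma 1.6 in \cite{glp} and Lemma 1.4 in \cite{sidman}. In \S 3 we give the examples.

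\section{On multiplier ideals with small zero sets}

In this section we study the forms of a given degree that vanish to high order along $X$. Using such forms to produce a multiplier ideal is an old idea; see \cite{esnault-viehweg}. The difficulty is that the multiplier ideal may vanish on a set much larger than $X$. We rule this out by counting: a large zero set would impose more conditions on the forms than $X$ does.

We first recall the facts that we need. Let $\Delta=\fa_1^{\theta_1}\cdots\fa_l^{\theta_l}$ be a formal product of nonzero ideal sheaves on $\PP^r$, with nonnegative rational exponents. We denote its multiplier ideal by $\cJ(\Delta)$ and the scheme defined by $\cJ(\Delta)$ by $Z(\Delta)$. If $E$ is a prime divisor on a smooth birational model $Y\to\PP^r$, let $k_E$ be its coefficient in $K_{Y/\PP^r}$. As a set, $Z(\Delta)$ is the union of the images of the divisors $E$ for which
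\begin{equation}\label{eq: nonklt}
\sum_i\theta_i\ord_E(\fa_i)\ge k_E+1,
\end{equation}
and it is enough to consider the divisors on one log resolution. The definition also gives $\fa\cdot\cJ(\Delta)\subseteq\cJ(\Delta\cdot\fa)$ for every nonzero ideal sheaf $\fa$. For these facts and for (a) and (b) below, see Chapter 9 of \cite{pag}. Part (c) is a case of Howald's theorem \cite{howald}.

\begin{thm}\label{thm: facts}
Multiplier ideals have the following properties.
\begin{itemize}
\item[(a)] (Nadel vanishing.) If each $\fa_i(d_i)$ is globally generated, then $H^q(\cJ(\Delta)(k))=0$ for $q>0$ and $k+r+1>\sum\theta_id_i$.
\item[(b)] (Semicontinuity.) Let the nonzero ideals $\fa_i$ and a point $z$ vary in algebraic families over a smooth irreducible curve, with the exponents fixed. If $z\in Z(\Delta)$ for the general member of the family, then $z\in Z(\Delta)$ for every member.
\item[(c)] If $\fa$ is a nonzero monomial ideal on $\mathbb{A}^h$ and $\cJ(\fa^{1/\mu})$ is not the unit ideal, then $(\mu,\ldots,\mu)$ is not in the interior of the Newton polyhedron of $\fa$.
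\end{itemize}
\end{thm}

For the rest of this section and in \S 2, we fix integers $j\ge1$ and $\lambda$ with
\begin{equation}\label{eq: lambda}
\lambda\ge 3(n+j)(6d)^{1/j},
\end{equation}
and we put $t=c+\lambda$. Let
\[ \Sigma=\{\alpha\in\RR^r_{\ge0}:\alpha_1+\cdots+\alpha_r\le t\}. \]
For a positive integer $\mu$, the monomials of degree $t\mu$ correspond to the lattice points of $\mu\Sigma$. If $K\subseteq\Sigma$ is convex, then $\mu K$ contains $\vol(K)\mu^r+O(\mu^{r-1})$ lattice points, and the implied constant depends only on $r$ and $t$. We set $v_0=\vol(\Sigma)$, and for $1\le h\le c$ we set
\[ \Sigma_h=\{\alpha\in\Sigma:\alpha_1+\cdots+\alpha_h<h\},\qquad v_h=\vol(\Sigma_h). \]

The first lemma says that a variety of degree $D$ imposes at most $D$ times as many conditions as a linear space. The bound on Hilbert functions in its proof is known \cite{chardin}.

\begin{lem}\label{lem: upper}
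Let $W\subset\PP^r$ be an integral variety of dimension $n$ and degree $D$. The forms that vanish to order at least $c\mu$ at a general point of $W$ have codimension at most $Dv_c\mu^r+O(\mu^{r-1})$ in $S_{t\mu}$.
\end{lem}

\begin{proof}
Choose coordinates so that the $n+1$ variables other than $x_1,\ldots,x_c$ define a finite projection $W\to\PP^n$. Let $y\in\PP^n$ be a point over which it is \'etale. Suppose that a nonzero element of degree $k$ of $S/I_W$ vanished to order greater than $k$ at each of the $D$ points over $y$. Its norm would be a nonzero form of degree $Dk$ on $\PP^n$ vanishing to order greater than $Dk$ at $y$, which is impossible. Hence
\[ \dim(S/I_W)_k\le D\binom{k+n}{n}. \]

At a general point of the cone over $W$, the vector fields $\partial/\partial x_1,\ldots,\partial/\partial x_c$ span a complement to the tangent space. So a form $f$ vanishes to order at least $c\mu$ at a general point of $W$ if and only if $\partial^\alpha f\in I_W$ for all $\alpha\in\mathbb{N}^c$ with $|\alpha|<c\mu$. The number of conditions is therefore at most
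\[ D\sum_{|\alpha|<c\mu}\binom{t\mu-|\alpha|+n}{n}. \]
The sum is the number of lattice points of $\mu\Sigma_c$.
\end{proof}

The next lemma gives a bound in the other direction. As in \cite{dfem}, we degenerate to a monomial ideal. We then apply Gr\"unbaum's inequality \cite{grunbaum}: a closed half-space containing the centroid of a convex body contains at least $1/e$ of its volume, where $e=2.718\ldots$. The fact that this constant does not depend on the dimension is what keeps the codimension out of our bounds.

\begin{lem}\label{lem: lower}
Let $V\subseteq S_{t\mu}$ be a nonzero subspace and let $\fb$ be the ideal sheaf that it generates. If $1\le h\le c$ and $\dim Z(\fb^{1/\mu})\ge r-h$, then $V$ has codimension at least $e^{-1}v_h\mu^r-O(\mu^{r-1})$ in $S_{t\mu}$. The implied constant does not depend on $V$.
\end{lem}

\begin{proof}
A suitable one-parameter subgroup of the diagonal torus degenerates $V$ to a subspace $V_0$ of the same dimension that is spanned by monomials. Let $\fb_0$ be the ideal sheaf generated by $V_0$. The same subgroup degenerates $Z(\fb^{1/\mu})$ to a set of dimension at least $r-h$. Every point of this set is a limit along a curve, so it lies in $Z(\fb_0^{1/\mu})$ by Theorem \ref{thm: facts}(b). Now $Z(\fb_0^{1/\mu})$ is stable under the torus, so its support is a union of coordinate subspaces. After permuting the variables, we may assume that it contains the subspace $x_1=\cdots=x_h=0$.

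Where the other variables are nonzero, $\fb_0$ is the pullback of the monomial ideal on $\mathbb{A}^h$ generated by the monomials $x_1^{\alpha_1}\cdots x_h^{\alpha_h}$ with $x^\alpha\in V_0$. Multiplier ideals commute with smooth pullback. By Theorem \ref{thm: facts}(c), there are real numbers $w_1,\ldots,w_h\ge0$, not all zero, such that
\[ w_1\alpha_1+\cdots+w_h\alpha_h\ge\mu(w_1+\cdots+w_h)\quad\mbox{whenever }x^\alpha\in V_0. \]
Thus the codimension of $V$ is at least the number of lattice points of $\mu K$, where
\[ K=\{\alpha\in\Sigma:w_1\alpha_1+\cdots+w_h\alpha_h<w_1+\cdots+w_h\}. \]

It remains to show that $\vol(K)\ge v_h/e$. Slice $\Sigma_h$ by fixing the coordinates $\alpha_{h+1},\ldots,\alpha_r$ and the sum $\sigma=\alpha_1+\cdots+\alpha_h$. Each nonempty slice is a simplex, and the first $h$ coordinates of its centroid all equal $\sigma/h<1$. So the centroid lies in $K$. By Gr\"unbaum's inequality, $K$ contains at least $1/e$ of each slice, and we conclude by integrating.
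\end{proof}

We now compare the two counts.

\begin{lem}\label{lem: ratio}
If $j\le c$, then $v_{c-j}\ge 3d\,v_c$.
\end{lem}

\begin{proof}
Put $\gamma_h=h^h/h!$, with $\gamma_0=1$, and note that $\gamma_h\le e\gamma_{h-1}$. For $h\ge1$ we have
\[ v_h=\int_0^h\frac{\sigma^{h-1}}{(h-1)!}\cdot\frac{(t-\sigma)^{r-h}}{(r-h)!}\,d\sigma. \]
Here $t-\sigma\ge\lambda$, so
\[ v_{c-j}\ge\gamma_{c-j}\frac{\lambda^{n+j}}{(n+j)!}. \]
This also holds when $j=c$, since $v_0=t^r/r!$.

For $h=c$, substitute $\xi=c-\sigma$. The integral becomes $\gamma_c/n!$ times the mean of $(\lambda+\xi)^n$ with respect to a probability measure on $[0,c]$. For $0\le y\le c$, the set $\{\xi>y\}$ has measure $(1-y/c)^c\le e^{-y}$. Since $\lambda\ge2n$, we obtain
\[ v_c\le\frac{\gamma_c}{n!}\int_0^\infty(\lambda+y)^ne^{-y}\,dy
\le\frac{\gamma_c\lambda^n}{n!}\int_0^\infty e^{ny/\lambda-y}\,dy
\le\frac{2\gamma_c\lambda^n}{n!}. \]
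Therefore, by (\ref{eq: lambda}),
\[ \frac{v_{c-j}}{v_c}\ge\frac12\left(\frac{\lambda}{e(n+j)}\right)^j\ge3d. \qedhere \]
\end{proof}

The main result of this section follows:

\begin{prop}\label{prop: small}
If $j\le c$, there are a positive integer $\mu$ and a nonzero ideal sheaf $\fb$, generated by forms of degree $t\mu$, such that
\[ X\subseteq Z(\fb^{1/\mu})\quad\mbox{and}\quad\dim Z(\fb^{1/\mu})\le n+j-1. \]
\end{prop}

\begin{proof}
A component of $X$ of dimension less than $n$ lies in an $n$-dimensional cone of no larger degree. So we may assume that all components have dimension $n$ and that their degrees sum to at most $d$. Let $V\subseteq S_{t\mu}$ consist of the forms that vanish to order at least $c\mu$ at a general point of each component. By Lemmas \ref{lem: upper} and \ref{lem: ratio}, the codimension of $V$ is at most
\[ \tfrac13v_{c-j}\mu^r+O(\mu^{r-1}). \]
Take $\mu$ large. Then $V\ne0$, because $v_{c-j}\le v_0$. Let $\fb$ be the ideal sheaf generated by $V$.

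The order of vanishing along a component of $X$ is given by a divisor $E$ with $k_E=c-1$. So (\ref{eq: nonklt}) shows that $Z(\fb^{1/\mu})$ contains the reduced scheme $X$. If $j<c$, Lemma \ref{lem: lower} with $h=c-j$ gives $\dim Z(\fb^{1/\mu})<n+j$, since $1/3<1/e$. If $j=c$, the same inequality holds because $n+j=r$.
\end{proof}

\begin{cor}\label{cor: hull}
The scheme $X$ is contained in a scheme $Z\subseteq\PP^r$ of dimension at most $n+j-1$ such that
\[ H^q(\cI_Z(k))=0\quad\mbox{for }q>0\mbox{ and }k\ge\lambda-n. \]
In particular, $\cI_Z$ is $(\lambda+j)$-regular.
\end{cor}

\begin{proof}
If $j>c$, take $Z=\PP^r$. Otherwise take $Z=Z(\fb^{1/\mu})$ and apply Theorem \ref{thm: facts}(a), noting that $t-r=\lambda-n$. For the last statement, the groups with $q>n+j$ vanish in the required degrees because $H^{q-1}(\cO_Z(k))=0$.
\end{proof}

\section{On regularity and syzygies}

In this section we pass from the schemes of \S 1 to $X$ itself. Recall that $\reg(X)$ is the regularity of $I$, and that it is the least $m$ such that $H^q(\cI(m-q))=0$ for all $q>0$ (see \cite{bayer-mumford}). Throughout, we suppose that $X$ is cut out set-theoretically by forms of degree $s\ge1$, and we let $\fa\subseteq\cI$ be the ideal sheaf that they generate.

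\begin{defin}\label{def: steps}
Let $p\ge1$. We say that $\cI$ is $m$-regular for $p$ steps if there is an exact sequence of sheaves
\[ \cF_{p-1}\longrightarrow\cdots\longrightarrow\cF_1\longrightarrow\cF_0\longrightarrow\cI\longrightarrow0 \]
in which each $\cF_i$ is a finite direct sum of line bundles $\cO_{\PP^r}(-l)$ with $l\le m+i$.
\end{defin}

This holds if $\tor_i^S(I,\CC)$ vanishes in degrees greater than $m+i$ for all $i<p$. In particular it always holds with $m=\reg(X)$. For $p=1$ it says that $\cI(m)$ is globally generated.

The following lemma is the mechanism of the proof. A product of ideal sheaves moves the cohomology of $\cI$ onto a set of dimension $\delta$, where only $\delta$ steps of a resolution are visible.

\begin{lem}\label{lem: product}
Let $\cJ'$ and $\cJ$ be ideal sheaves with
\[ \cI\cdot\cJ'\subseteq\cJ\subseteq\cI, \]
and let $Z$ be the scheme defined by $\cJ'$. Let $a\ge0$, $p\ge0$ and $1\le\delta\le n$ be integers, and suppose that
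\begin{itemize}
\item[(a)] $H^q(\cJ'(k))=0$ and $H^q(\cJ(k+m))=0$ for $q>0$ and $k\ge a$;
\item[(b)] $\dim(Z\cap X)\le\delta$ and $\dim Z\le\delta+p$;
\item[(c)] $\cI$ is $m$-regular for $\delta$ steps.
\end{itemize}
Then $\reg(X)\le m+a+ps+n+1$.
\end{lem}

\begin{proof}
Let $f_1,\ldots,f_p$ be general forms of degree $s$ in $I$. The forms of degree $s$ in $I$ have no common zero outside $X$. So by (b), the common zeros of the $f_l$ on $Z$ form a set of dimension at most $\delta$.

Put $\cG_0=\cO_Z$, and let $\cG_l$ be the mapping cone of $f_l:\cG_{l-1}(-s)\to\cG_{l-1}$. Thus $\cG_l$ is the Koszul complex of $f_1,\ldots,f_l$ on $Z$. By (a) and induction on $l$,
\begin{equation}\label{eq: koszul}
\HH^q(\cG_l(k))=0\quad\mbox{for }q>0\mbox{ and }k\ge a+ls.
\end{equation}
The cohomology sheaves of $\cG_p$ lie in nonpositive degrees, and their supports have dimension at most $\delta$. Hence, for every vector bundle $\cF$,
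\begin{equation}\label{eq: support}
\HH^q(\cF\otimes\cG_p)=0\quad\mbox{for }q>\delta.
\end{equation}

Now fix $q>0$ and put $k=m+a+ps+n+1-q$. We must show that $H^q(\cI(k))=0$. If $q>n+1$, this group injects into $H^q(\cO_{\PP^r}(k))=0$. So assume that $q\le n+1$, which gives $k\ge m+a+ps$. We claim that all of the natural maps
\[ H^q(\cI(k))\to\HH^q(\cI\lt\cG_0(k))\to\cdots\to\HH^q(\cI\lt\cG_p(k)) \]
are injective.

The first comes from the exact triangle
\[ \cI\lt\cJ'\longrightarrow\cI\longrightarrow\cI\lt\cG_0. \]
The map on the left factors through $\cI\cdot\cJ'$, and hence through $\cJ$. Since $H^q(\cJ(k))=0$, the first of our maps is injective. The others come from the triangles
\[ \cI(-s)\lt\cG_{l-1}\stackrel{f_l}{\longrightarrow}\cI\lt\cG_{l-1}\longrightarrow\cI\lt\cG_l. \]
Because $f_l\in I$, multiplication by $f_l$ from $\cI(-s)$ to $\cI$ factors through $\cO_{\PP^r}(-s)$. So the map on the left factors through $\cG_{l-1}(-s)$. We have $\HH^q(\cG_{l-1}(k-s))=0$ by (\ref{eq: koszul}), and the claim follows.

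Finally, extend the sequence given by (c) to a finite resolution $\cF_\bullet$ of $\cI$ by vector bundles. To prove that $\HH^q(\cI\lt\cG_p(k))=0$, it is enough to check that
\[ \HH^{q+i}(\cF_i\otimes\cG_p(k))=0\quad\mbox{for all }i\ge0. \]
If $q+i>\delta$, this is (\ref{eq: support}). Otherwise $i\le\delta-q\le\delta-1$, and $\cF_i$ is a sum of line bundles $\cO_{\PP^r}(-l)$ with $l\le m+\delta-q$. Then $k-l\ge a+ps$, and (\ref{eq: koszul}) applies.
\end{proof}

Taking $Z$ from Corollary \ref{cor: hull} will give $\delta=n$. To save a step when $X$ is integral, we need a scheme $Z$ that just fails to contain $X$. The limiting argument in the next proof is that of Angehrn and Siu \cite{angehrn-siu}.

\begin{lem}\label{lem: integral}
Suppose that $X$ is integral and that $\cI(m)$ is globally generated. Put $a=\lambda-n+(n+j-1)s$. Then there are ideal sheaves $\cJ'$ and $\cJ$ with $\cI\cdot\cJ'\subseteq\cJ\subseteq\cI$ that satisfy condition (a) of Lemma \ref{lem: product}, such that the scheme $Z$ defined by $\cJ'$ does not contain $X$ and has dimension at most $n+j-1$.
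\end{lem}

\begin{proof}
Fix a rational number $\epsilon$ with $0<\epsilon<1/s$. We first find a formal power $\Delta_0$ of an ideal such that
\begin{equation}\label{eq: between}
X\not\subseteq Z(\Delta_0),\qquad X\subseteq Z(\Delta_0\cdot\fa^{\,n+j-1+\epsilon}).
\end{equation}
If $j>c$, we take $\Delta_0$ to be the unit ideal. This works because $X\subseteq Z(\fa^c)$.

Suppose that $j\le c$, and let $\fb$ and $\mu$ be as in Proposition \ref{prop: small}. Let $\theta_0\le1/\mu$ be the least exponent for which $X\subseteq Z(\fb^{\theta_0})$. On a log resolution $Y$ of $\fb$ there is a prime divisor $E$ whose image $W$ contains $X$, with
\[ \theta_0\ord_E(\fb)=k_E+1. \]
Since $W\subseteq Z(\fb^{1/\mu})$, its dimension $g$ is at most $n+j-1$. Put $\theta=\theta_0-\epsilon/\ord_E(\fb)>0$ and $\Delta_0=\fb^\theta$. Then $X\not\subseteq Z(\Delta_0)$.

Let $z$ be a general point of $W$, with ideal sheaf $\fm_z$. A component of the fiber of $E$ over $z$ is smooth of codimension $g+1$ in $Y$, and it lies in no exceptional divisor other than possibly $E$. Blowing it up gives a divisor $E_z$ with
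\[ k_{E_z}=k_E+g,\qquad\ord_{E_z}(\fb)\ge\ord_E(\fb),\qquad\ord_{E_z}(\fm_z)\ge1. \]
By (\ref{eq: nonklt}), $z\in Z(\fb^\theta\cdot\fm_z^{\,g+\epsilon})$. Theorem \ref{thm: facts}(b) extends this to every point $z$ of $W$. If $z\in X$ then $\fa\subseteq\fm_z$, so $X\subseteq Z(\fb^\theta\cdot\fa^{\,g+\epsilon})$. This proves (\ref{eq: between}).

In either case, let $\eta_0$ be the least exponent for which $X\subseteq Z(\Delta_0\cdot\fa^{\eta_0})$. Then $0<\eta_0\le n+j-1+\epsilon$. Choose a divisor $E'$ whose image contains $X$ and which satisfies (\ref{eq: nonklt}) for $\Delta_0\cdot\fa^{\eta_0}$. It does not satisfy (\ref{eq: nonklt}) for $\Delta_0$, so $\ord_{E'}(\fa)>0$. Hence the image of $E'$ is exactly $X$, and $\ord_{E'}(\cI)\ge1$. Choose a rational number $\eta$ with $0<\eta<\eta_0$ and $(\eta_0-\eta)\ord_{E'}(\fa)\le1$, and put $\Delta=\Delta_0\cdot\fa^\eta$. Then
\[ X\not\subseteq Z(\Delta),\qquad X\subseteq Z(\Delta\cdot\cI). \]

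Set $\cJ'=\cJ(\Delta)$ and $\cJ=\cJ(\Delta\cdot\cI)$. We have $\cI\cdot\cJ'\subseteq\cJ$, and $\cJ\subseteq\cI$ because $X$ is reduced. Outside $X$ the scheme $Z(\Delta)$ agrees with $Z(\Delta_0)$, so its dimension is at most $n+j-1$. The sum $\sum\theta_id_i$ of Theorem \ref{thm: facts}(a) for $\Delta$ is at most
\[ t+\eta s<t+(n+j-1)s+1=a+r+1, \]
and the sum for $\Delta\cdot\cI$ is larger by $m$. This gives the required vanishing.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm: main}
Let $X\subsetneq\PP^r$ be a reduced scheme of dimension $n\ge1$ whose components have total degree $d$. Suppose that $X$ is cut out set-theoretically by forms of degree $s$. Let $j\ge1$ and $\lambda\ge3(n+j)(6d)^{1/j}$ be integers.
\begin{itemize}
\item[(a)] If $\cI$ is $m$-regular for $n$ steps, then $\reg(X)\le m+\lambda+js$.
\item[(b)] If $X$ is integral, $n\ge2$, and $\cI$ is $m$-regular for $n-1$ steps, then $\reg(X)\le m+\lambda+(n+2j)s$.
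\end{itemize}
In particular, if $s^j\ge6d$, then $\reg(X)\le m+(4n+5j)s$ in both cases.
\end{thm}

\begin{proof}
For (a), take $Z$ from Corollary \ref{cor: hull} and apply Lemma \ref{lem: product} with
\[ \cJ'=\cJ=\cI_Z,\qquad a=\lambda-n,\qquad\delta=n,\qquad p=j-1. \]
We get $\reg(X)\le m+\lambda+(j-1)s+1$.

For (b), take $\cJ'$, $\cJ$ and $a$ from Lemma \ref{lem: integral}. Since $X$ is irreducible and is not contained in $Z$, we have $\dim(Z\cap X)\le n-1$. Lemma \ref{lem: product} with $\delta=n-1$ and $p=j$ gives $\reg(X)\le m+\lambda+(n+2j-1)s+1$.

If $s^j\ge6d$, we may take $\lambda=3(n+j)s$.
\end{proof}

In low dimension no syzygies are needed:

\begin{cor}\label{cor: surfaces}
Let $X$ be a reduced curve or an integral surface of degree $d$, cut out scheme-theoretically by forms of degree $s\ge2$. Then
\[ \reg(X)\le\left(5\left\lceil\frac{\log 6d}{\log s}\right\rceil+9\right)s
\qquad\mbox{and}\qquad\reg(X)\le7s+31\sqrt d. \]
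If $s=2$, then $\reg(X)\le10\log_2d+54$.
\end{cor}

\begin{proof}
The sheaf $\cI$ is $s$-regular for one step. For the first and last bounds, use the last statement of Theorem \ref{thm: main}. For the second, take $j=2$ and $\lambda=\lceil12\sqrt{6d}\rceil\le31\sqrt d$.
\end{proof}

Thus an integral surface, however singular, satisfies the Eisenbud-Goto bound as soon as $7s+31\sqrt d\le d-c+1$. In any dimension, regularity that is much larger than the degree must already appear in the first $n-1$ steps:

\begin{cor}
If $X$ is integral of dimension $n\ge2$ and $\cI$ is $m$-regular for $n-1$ steps, then $\reg(X)\le m+20(n+1)d$.
\end{cor}

\begin{proof}
The hypersurfaces that are cones over $X$ have degree at most $d$ and cut out $X$ set-theoretically. So we may take $s=d$, $j=1$ and $\lambda=18(n+1)d$.
\end{proof}

If $S/I$ is a Koszul algebra, then $\tor_i^S(S/I,\CC)$ vanishes in degrees greater than $2i$, by a theorem of Backelin and Kempf; see \cite{aci}. This bounds the regularity of $S/I$ by its projective dimension, which is at least $c$. Using the same inequality only for $i\le n$, we obtain:

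\begin{cor}\label{cor: koszul}
If $X$ is reduced and $S/I$ is Koszul, then
\[ \reg(X)\le7n+8\log_2d+30. \]
\end{cor}

\begin{proof}
The module $\tor_i^S(I,\CC)$ vanishes in degrees greater than $2i+2$. Hence $\cI$ is $(n+1)$-regular for $n$ steps, and we may take $s=2$. With $j=\lceil\log_26d\rceil$ and $\lambda=6(n+j)$, Theorem \ref{thm: main}(a) gives $\reg(X)\le7n+8j+1$.
\end{proof}

\rmk The error term in Theorem \ref{thm: main} has the correct order. Let $X$ be a smooth complete intersection of $\ell\ge2n$ forms of degree $s\ge2$. Then $d=s^\ell$ and $\reg(X)=\ell(s-1)+1$, while $\cI$ is $m$-regular for $n$ steps with $m=n(s-1)+1$. So
\[ \reg(X)-m=(\ell-n)(s-1)\ge\frac{s}{4}\cdot\frac{\log d}{\log s}. \]
In part (a) even the leading constant is correct. Fix $n$, let $s$ and $\ell$ tend to infinity, and take $j$ minimal with $(s/\log s)^j\ge6d$. Then $j=(1+o(1))\ell$ and we may take $\lambda=o(\ell s)$. Both $\reg(X)-m$ and our bound $\lambda+js$ are then $(1+o(1))\ell s$.

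\section{Scrolls and $n$-planes}

In this section we show that the number of steps in Theorem \ref{thm: main} cannot be lowered. In the spirit of Ullery's construction \cite{ullery}, we build into the coordinate ring a module whose resolution is linear until its last step.

Let $A=\CC[y_0,\ldots,y_u]$. For $\rho\ge1$, let $N_\rho$ be the graded dual of $A/(y_0,\ldots,y_u)^\rho$, shifted so that it lies in degrees $1,\ldots,\rho$. When $S$ is a polynomial ring over $A$, we regard $N_\rho$ as an $S$-module on which the additional variables act as zero. We write $\fm$ for the homogeneous maximal ideal of $S$.

\begin{lem}\label{lem: jump}
Suppose that $S/I$ is a submodule of a finitely generated graded $S$-module $B'$ with $H^0_\fm(B')=0$ and $\reg(B')\le w$, where $w\ge2$. Suppose also that $u\ge2$ and that the quotient $N$ is a nonzero direct sum of copies of $N_\rho$. Then $\cI$ is $(w+1)$-regular for $u-1$ steps, and $\reg(X)\ge\rho+2$.
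\end{lem}

\begin{proof}
The minimal resolution of $A/(y_0,\ldots,y_u)^\rho$ is pure, with degrees $0,\rho,\rho+1,\ldots,\rho+u$. Dualizing, we see that $\tor_i^A(N_\rho,\CC)$ lies in degree $i+1$ for $i\le u$. The same holds over $S$, as we see by tensoring with the Koszul complex of the additional variables. The exact sequence
\[ \tor_{i+2}^S(N,\CC)\longrightarrow\tor_{i+1}^S(S/I,\CC)\longrightarrow\tor_{i+1}^S(B',\CC) \]
now shows that $\tor_i^S(I,\CC)$ vanishes in degrees greater than $w+1+i$ for $i\le u-2$. On the other hand, $N$ injects into $H^1_\fm(S/I)$. Hence $H^1(\cI(\rho))\ne0$.
\end{proof}

\begin{prop}\label{prop: scroll}
For $n\ge3$ and $\rho\ge1$, there is a smooth irreducible variety $X$ of dimension $n$ and degree at most $(n(\rho+n))^{n-1}$ such that $\cI$ is $(n+1)$-regular for $n-2$ steps and $\reg(X)\ge\rho+2$.
\end{prop}

\begin{proof}
Put $u=n-1$, $a=\rho+u$ and $b=ua$. Let $K=(y_0^a,\ldots,y_u^a)\subset A$. Inside $A[T]$ consider the algebras
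\[ B=A[K_bT]\subset B'=A[A_bT], \]
graded so that $A_1$ and $A_bT$ have degree one. Let $S$ be the symmetric algebra of $B_1$, and write $B=S/I$.

The ring $B'$ is the section ring of $\cO(1)$ on the scroll $\PP(\cO(1)\oplus\cO(b))$ over $\PP^u$. This scroll is smooth of dimension $n$ and has degree $1+b+\cdots+b^u\le(b+1)^u$. Since $B'$ is a normal semigroup ring, it is Cohen-Macaulay and its top local cohomology lies in negative degrees. So $\reg(B')\le n$.

The socle of $A/K$ lies in degree $(u+1)(a-1)=b+\rho-1$. Since $u\ge2$, we have $2b>(u+1)(a-1)+a$. Thus every monomial of degree $2b$ is divisible by a product of two of the $y_i^a$. It follows that $(K_b)^l=A_{lb}$ for all $l\ge2$, and hence that
\[ B'/B=(A/K)_{\ge b}\,T. \]
This module has finite length, so $X=\operatorname{Proj}B$ is isomorphic to the scroll and has the same degree. As $A/K$ is Gorenstein and $\rho\le a$, the module is $N_\rho$. Now apply Lemma \ref{lem: jump} with $w=n$.
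\end{proof}

\begin{prop}\label{prop: planes}
For $n\ge2$ and $\rho\ge1$, there is an arrangement $X$ of $(\rho+n)^n+1$ linear spaces of dimension $n$, meeting only in points, such that $\cI$ is $3$-regular for $n-1$ steps and $\reg(X)\ge\rho+2$.
\end{prop}

\begin{proof}
Put $u=n$, $a=\rho+n$ and $b=(n-1)a$. Let $\Gamma\subset\PP^n$ be a reduced complete intersection of $n$ forms of degree $a$, and fix a vector representing each point $p\in\Gamma$. For each $p$, let $P_p$ be a copy of the standard graded ring $\CC[z,T_1,\ldots,T_n]$. Define
\[ B'=\Big\{(f,(g_p))\in A\times\prod_{p\in\Gamma}P_p\ :\ g_p(z,0,\ldots,0)=f(zp)\mbox{ for all }p\Big\}. \]
Let $B\subseteq B'$ be the subalgebra generated by the elements
\[ \big(y_i,(y_i(p)z)_p\big)\quad\mbox{and}\quad\big(0,(h(p)T_i)_p\big),\qquad h\in A_b. \]
Again let $S$ be the symmetric algebra of $B_1$, and write $B=S/I$. The ring $B$ maps onto $A$ and onto each $P_p$, so $X=\operatorname{Proj}B$ is a reduced union of $a^n+1$ linear spaces of dimension $n$. The kernel of $B'\to A$ is the direct sum of the linear ideals $(T_1,\ldots,T_n)\subset P_p$. Hence $\reg(B')\le1$.

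For $\beta\ne0$, consider the coefficient of $z^lT^\beta$ in $g_p$ as a function of $p\in\Gamma$. For elements of $B'$ this function is arbitrary. For elements of $B$ it is the restriction of an arbitrary form of degree $b|\beta|+l$. By duality for the complete intersection $\Gamma$, the space of functions on $\Gamma$ modulo forms of degree $k$ is dual to $(A/I_\Gamma)_{\sigma-k}$, compatibly with the action of $A$, where
\[ \sigma=na-n-1=b+\rho-1. \]
Since $2b>\sigma$, only the terms with $|\beta|=1$ contribute to $B'/B$. Since $I_\Gamma$ is zero in degrees less than $a$, each of these $n$ terms contributes a copy of $N_\rho$.

In particular $B'/B$ has finite length, so $X=\operatorname{Proj}B'$. Therefore the planes indexed by $\Gamma$ are pairwise disjoint, and each meets $\operatorname{Proj}A$ in one point. Lemma \ref{lem: jump} with $w=2$ completes the proof.
\end{proof}

In both families the degree of the equations is bounded, and so are the degrees in all but the last of the steps required by Theorem \ref{thm: main}. Yet the regularity grows at least like a positive power of $d$. The first cases show that Corollary \ref{cor: surfaces} has reached its natural limit:

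\begin{cor}
No bound of the form $\reg(X)=O(\log d)$ holds for smooth threefolds cut out by quartics, or for arrangements of two-planes cut out by cubics. In both classes there are examples of arbitrarily large degree $d$ whose regularity is at least a constant times $\sqrt d$.
\end{cor}

\end{document}
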